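\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ad}{\operatorname{ad}}

\title{Loop algebra in the CSOS and superintegrable $\tau_2$ models:\\
Serre relations by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the CSOS models descending from the chiral Potts model, products of
divided powers of coefficients of the monodromy matrix represent a
subalgebra of the loop algebra $L(\mathfrak{sl}_2)$ for every value of the
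spin-shift quantum number $Q$. Au-Yang and Perk obtained the Serre relations
for these products from the higher-order quantum Serre relations of Lusztig.
We give a shorter proof, starting from the commutation relations on a single
edge. We show that conjugation by a $q$-exponential turns the $s$th power of
one coefficient into a polynomial of degree at most $2s$. At the root of
unity, the identities that are needed then follow by reading off a
coefficient beyond the degree of a polynomial. The proof holds for all $Q$,
all chain lengths and roots of unity of odd or even order, and it includes
the superintegrable case.
\end{abstract}

\section{Introduction}

The $\tau_2$ model links the integrable chiral Potts model \cite{AMPTY,BPA}
with the six-vertex model \cite{BS,BBP}. For special rapidities its spectrum
is highly degenerate, and the degeneracy is described by a loop algebra. We
begin by recalling how the generators of this algebra were found and how
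their Serre relations have been proved.

\subsection{Loop algebra at roots of unity}

Deguchi, Fabricius and McCoy \cite{DFM} found that $N$th divided powers of
quantum group generators give an $L(\mathfrak{sl}_2)$ symmetry of the
six-vertex model at roots of unity. Nishino and Deguchi \cite{NiDe1,NiDe2}
did the same for the sector $Q=0$ of the superintegrable $\tau_2$ model. For
$Q\ne0$ each generator is a product of two divided powers, and the Serre
relations are harder to verify. Au-Yang and Perk conjectured them in
\cite{APsu4} and gave a proof in \cite{APserre}. In \cite{APcsos} they
supplied further details needed for even $N$ and extended the result to a
family of cyclic solid-on-solid (CSOS) models. This last theorem is the one
that we shall reprove.

\subsection{CSOS models and their generators}

Let $\omega$ be a primitive $N$th root of unity, and let $2\le j\le N$. The
superintegrable case is $j=N$. Each of $L$ edges carries a space
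$\mathbb{C}^j$ with basis $|0\rangle,\dots,|j-1\rangle$, on which
\begin{equation}
\bZ|k\rangle=\omega^k|k\rangle,\qquad
e|k\rangle=(1-\omega^{k-j})|k-1\rangle,\qquad
f|k\rangle=(1-\omega^{k+1})|k+1\rangle,
\label{Zef}
\end{equation}
with $|-1\rangle=|j\rangle=0$. A subscript $n$ will indicate the edge on
which a matrix acts. The monodromy matrix of \cite{APcsos} is
\begin{equation}
\prod_{n=1}^L
\begin{bmatrix}1-\omega^{1-j}t\,\bZ_n&-\omega^{1-j}t\,f_n\\
e_n&\omega^{1-j}(\bZ_n-t)\end{bmatrix}
=\sum_{m=0}^L(-\omega t)^m
\begin{bmatrix}\bA_m&\bB_m\\ \bC_m&\bD_m\end{bmatrix}.
\end{equation}
Only its extreme off-diagonal coefficients will be needed, namely
\begin{equation}
\begin{aligned}
\bC_0&=\sum_{n=1}^L\omega^{(1-j)(n-1)}\bZ_1\cdots\bZ_{n-1}e_n,&\quad
\bB_1&=\sum_{n=1}^L\omega^{(1-j)(L-n)-j}f_n\bZ_{n+1}\cdots\bZ_L,\\
\bC_{L-1}&=\omega^{-j(L-1)}\sum_{n=1}^L e_n\bZ_{n+1}\cdots\bZ_L,&
\bB_L&=\omega^{-jL}\sum_{n=1}^L\bZ_1\cdots\bZ_{n-1}f_n.
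\end{aligned}
\label{BC}
\end{equation}
To define their divided powers, one replaces $\omega$ in (\ref{Zef}) and
(\ref{BC}) by a variable $w$, forms
\begin{equation}
\bC^{(m)}=\frac{\bC^m}{[m]!},\qquad \bB^{(m)}=\frac{\bB^m}{[m]!},\qquad
[m]=\frac{1-w^m}{1-w},\qquad [m]!=[1][2]\cdots[m],
\end{equation}
and lets $w\to\omega$. We check in section \ref{sec:div} that the limits
exist. With $\ad_X(W)=[X,W]$, the result is the following.

\medskip\noindent
\textbf{Theorem} (Au-Yang and Perk). \emph{Let $L\ge1$ and $0\le Q\le N-1$,
and let $(\bC,\bB)$ be $(\bC_0,\bB_1)$ or $(\bC_{L-1},\bB_L)$. At $w=\omega$
define}
\begin{alignat}{2}
\bx&=\bC^{(N+Q)}\bB^{(Q)},\qquad&\by&=\bC^{(Q)}\bB^{(N+Q)},\label{xy}\\
\bar\bx&=\bB^{(N+Q)}\bC^{(Q)},&\bar\by&=\bB^{(Q)}\bC^{(N+Q)}.\label{xybar}
\end{alignat}
\emph{Then, on the whole of $(\mathbb{C}^j)^{\otimes L}$,}
\begin{equation}
\ad_{\bx}^3(\by)=\ad_{\by}^3(\bx)=0,\qquad
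\ad_{\bar\bx}^3(\bar\by)=\ad_{\bar\by}^3(\bar\bx)=0.
\label{serre}
\end{equation}

Up to normalization, the two choices in (\ref{xy}) are the generators
$(\bx^+_{0,Q},\bx^-_{1,Q})$ and $(\bx^+_{-1,Q},\bx^-_{0,Q})$ of
\cite{APcsos}, while (\ref{xybar}) includes the barred generators of
\cite{APserre}. Each pair of relations in (\ref{serre}) is a set of defining
relations for the subalgebra of
$L(\mathfrak{sl}_2)=\mathfrak{sl}_2\otimes\mathbb{C}[z,z^{-1}]$ generated by
$\sigma^+\otimes1$ and $\sigma^-\otimes z$ \cite[Theorem 9.11]{Kac}, so each
pair of operators represents this subalgebra.\footnote{For $L$ a multiple of
$N$, the generators commute on periodic states with the transfer matrix of
the appropriate sector \cite{APsu4,APcsos}. That fact, and the Bethe Ansatz
and functional relations of \cite{APcsos}, are independent of the Serre
relations. They are neither used nor rederived here.}

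\subsection{Comparison with earlier work}

The proof in \cite{APcsos} has five steps. Cubic relations between $\bB$ and
$\bC$ are extracted from the Yang--Baxter equation. The operators are
converted, using square roots of $\bZ$, into generators of
$U_q(\widehat{\mathfrak{sl}}_2)$. Lusztig's higher-order Serre relations
\cite[chapter 7]{Lusztig} are then invoked. A linear combination of these is
evaluated at the root of unity by $q$-binomial sums, as in \cite{DFM}.
Finally, the four words of eight factors in the triple commutator are
reordered one at a time.

We replace the first four steps by a bound on the degree of a polynomial,
and we shorten the fifth by observing that $\bx$ and $\by$ both commute with
$\bC^{(Q)}\bB^{(Q)}$. The only result that we quote in the proof is the
binomial theorem for $q$-commuting variables.

Several ingredients are not new. Formula (\ref{had}) is the $q$-Hadamard
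formula of Khoroshkin and Tolstoy \cite{KT}, and it is known that quantum
Serre relations make this series terminate; see \cite{MV,BG}. The bound
(\ref{bound}) is a generating-function form of Lusztig's relations. The idea
of deriving such relations from the multiplicativity of the adjoint action
can be found, for example, in \cite{Carlini}. Identity (\ref{keyC}), the
device of multiplying by $\bC^{(Q)}$ to remove unwanted terms, and the
factorized form (\ref{final}) of the triple commutator are due to Au-Yang and
Perk \cite{APserre,APcsos}. Our contribution is the short route to
(\ref{keyC}) and (\ref{final}).

\subsection{Outline of the paper}

Section 2 puts both pairs $(\bC,\bB)$ in a common form and introduces the
generating function of the divided powers. The degree bound is proved for
generic $w$ in section 3. In section 4 we set $w=\omega$ and obtain the
Serre relations.

\section{The operators $\bB$ and $\bC$}

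\subsection{Relations on a single edge}\label{sec:local}

In sections 2 and 3, $w$ is an indeterminate. From (\ref{Zef}) we have, for
all $0\le k\le j-1$,
\[
ef|k\rangle=(1-w^{k+1})(1-w^{k+1-j})|k\rangle,\qquad
fe|k\rangle=(1-w^{k})(1-w^{k-j})|k\rangle,
\]
so that $ef-wfe=(1-w)(1-w^{1-j}\bZ^2)$. We absorb the scalar factors in
(\ref{BC}) into $e_n$ and $f_n$. For $(\bC_{L-1},\bB_L)$ we also number the
edges backwards. Both pairs then take the form
\begin{equation}
\bC=\sum_{n=1}^Lc_n,\quad c_n=\bZ_1\cdots\bZ_{n-1}e_n,\qquad
\bB=\sum_{n=1}^Lb_n,\quad b_n=f_n\bZ_{n+1}\cdots\bZ_L.
\label{form}
\end{equation}
Here all entries are Laurent polynomials in $w$, matrices on different edges
commute, and
\begin{equation}
e_n\bZ_n=w\bZ_ne_n,\quad \bZ_nf_n=wf_n\bZ_n,\quad e_n^N=f_n^N=0,\quad
e_nf_n-wf_ne_n=\alpha_n+\beta_n\bZ_n^2,
\label{local}
\end{equation}
with scalars $\alpha_n,\beta_n$. We shall prove (\ref{serre}) for every pair
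of this form.

The relations (\ref{local}) are preserved by
$(e_n,f_n,\bZ_n)\to(f_n^T,e_n^T,\bZ_n^T)$. Hence $(\bB^T,\bC^T)$, with the
edges numbered backwards, is again a pair of the form (\ref{form}). Any
identity proved for all such pairs therefore remains true when $\bB$ and
$\bC$ are interchanged and all products are reversed. We refer to this as
\emph{transposition}.

The first two relations in (\ref{local}) also give
\begin{equation}
c_mc_n=wc_nc_m\quad(m<n),\qquad
c_mb_n=\begin{cases}b_nc_m&(m<n),\\ w^2b_nc_m&(m>n).\end{cases}
\label{exch}
\end{equation}

\subsection{Generating function of the divided powers}\label{sec:div}

Let $\exp_w(X)=\sum_{m\ge0}X^m/[m]!$. The $q$-binomial theorem \cite{Schutz}
states that $\exp_w(uX+uY)=\exp_w(uY)\exp_w(uX)$ whenever
$XY=wYX$.\footnote{Equivalently,
$(X+Y)^m/[m]!=\sum_rY^rX^{m-r}/([r]!\,[m-r]!)$, which follows by induction
from $[m]=[r]+w^r[m-r]$. All series are formal power series in $u$.}
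By (\ref{exch}) this gives
\begin{equation}
\bG(u)\equiv\sum_{m\ge0}u^m\bC^{(m)}
=\exp_w(uc_L)\cdots\exp_w(uc_2)\exp_w(uc_1).
\label{G}
\end{equation}
Since $c_n^N=0$, the only denominators on the right are $[m]!$ with $m<N$,
and these do not vanish at $w=\omega$. Thus the $\bC^{(m)}$ have no pole at
$w=\omega$. The same holds for the coefficients of $\bG(u)^{-1}$, as
$\bG(0)=1$, and for the $\bB^{(m)}$ by transposition.

\section{A bound on the degree}

\subsection{Conjugation by a $q$-exponential}

For any matrices $X$ and $W$, let $d_m(W)=XW-w^mWX$. We shall use
\begin{equation}
W(u)\equiv\exp_w(uX)\,W\exp_w(uX)^{-1}
=\sum_{m\ge0}\frac{u^m}{[m]!}\,d_{m-1}\cdots d_1d_0(W).
\label{had}
\end{equation}
To verify this, note that $\exp_w(wuX)=\{1+(w-1)uX\}\exp_w(uX)$, so that
\[
W(wu)\{1+(w-1)uX\}=\{1+(w-1)uX\}W(u).
\]
Writing $W(u)=\sum_mu^mW_m$ and comparing coefficients of $u^{m+1}$, we get
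$[m+1]W_{m+1}=d_m(W_m)$, which is (\ref{had}).

The maps $d_m$ commute with one another, because left and right
multiplications commute. Consequently, $W(u)$ has degree at most $k$ if $W$
is annihilated by the product of $d_0,\dots,d_k$ in any order. In particular,
\begin{equation}
XW=w^kWX\ \hbox{ with }k\ge0\quad\Longrightarrow\quad\deg W(u)\le k.
\label{qcomm}
\end{equation}

\subsection{Conjugation of the powers of $\bB$}

We shall now show that $\bG(u)\,b_n\,\bG(u)^{-1}$ has degree at most 2. Let
$c_<=\sum_{m<n}c_m$ and $c_>=\sum_{m>n}c_m$. As in (\ref{G}), we have
\[
\bG(u)=\exp_w(uc_>)\exp_w(uc_n)\exp_w(uc_<),
\]
and we conjugate $b_n$ by the three factors in turn, starting from the right.

The factor with $X=c_<$ has no effect, since $c_<$ commutes with $b_n$.

For $X=c_n$, we find from (\ref{local}) that
\[
d_1(b_n)=(\alpha_n+\beta_n\bZ_n^2)\prod_{m\ne n}\bZ_m.
\]
The term with $\alpha_n$ is annihilated by $d_0$ and the term with $\beta_n$
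by $d_2$. The result of this conjugation is therefore $W_0+uW_1+u^2W_2$,
where by (\ref{had}) each $W_k$ is a linear combination of words with one
factor $b_n$ and $k$ factors $c_n$.

For $X=c_>$, equation (\ref{exch}) gives $c_>b_n=w^2b_nc_>$ and
$c_>c_n=w^{-1}c_nc_>$, whence $c_>W_k=w^{2-k}W_kc_>$. By (\ref{qcomm}), this
last conjugation turns $W_k$ into a polynomial of degree at most $2-k$. The
total degree is thus at most 2, as claimed.

Summing over $n$ and taking the $s$th power, we conclude that
\begin{equation}
\Pi_s(u)\equiv\bG(u)\,\bB^{(s)}\bG(u)^{-1}
=\frac{\big(\bG(u)\,\bB\,\bG(u)^{-1}\big)^s}{[s]!}
\quad\hbox{has}\quad\deg\Pi_s(u)\le2s.
\label{bound}
\end{equation}
By section \ref{sec:div}, none of $\bG(u)$, $\bB^{(s)}$ and $\bG(u)^{-1}$ has
a pole at $w=\omega$. The bound therefore also holds at $w=\omega$.

\section{Serre relations at the root of unity}

\subsection{A vanishing coefficient}

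From now on $w=\omega$, and we write $\bE=\bC^{(N)}$ and $\bF=\bB^{(N)}$. As
$w\to\omega$, we have $[iN+p]/[p]\to1$ for $0<p<N$ and $[iN]/[N]\to i$. Hence
the ratio of $[kN+p]!$ to $[p]!\,([N]!)^k$ tends to $k!$, and
\begin{equation}
\bC^{(kN+p)}=\bC^{(p)}\frac{\bE^k}{k!},\qquad
\bB^{(kN+p)}=\bB^{(p)}\frac{\bF^k}{k!},\qquad 0\le p<N.
\label{split}
\end{equation}
The divided powers of $\bC$ commute among themselves, as do those of $\bB$.
Also, $\bC^N=[N]!\,\bE=0$. By (\ref{split}), the generating function contains
an ordinary exponential,
\begin{equation}
\bG(u)=\bG_<(u)\exp(u^N\bE),\qquad \bG_<(u)=\sum_{p=0}^{N-1}u^p\bC^{(p)}.
\end{equation}
We insert this in $\Pi_s(u)\bG(u)=\bG(u)\bB^{(s)}$ and multiply on the right
by $\exp(-u^N\bE)\,\bC^{(Q)}$. This gives
\begin{equation}
\Pi_s(u)\,\bG_<(u)\,\bC^{(Q)}
=\sum_{k\ge0}\sum_{p=0}^{N-1}\frac{u^{kN+p}}{k!}\,
\bC^{(p)}\ad_{\bE}^k\big(\bB^{(s)}\big)\,\bC^{(Q)}.
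\label{master}
\end{equation}
For $p<N$ the product $\bC^{(p)}\bC^{(Q)}$ is a multiple of $\bC^{p+Q}$, which
vanishes if $p\ge N-Q$. The left-hand side of (\ref{master}) therefore has
degree at most $2s+N-Q-1$. For $s=rN+Q$ with $r\ge0$, this bound equals
$(2r+1)N+Q-1$. The coefficient of $u^{(2r+1)N+Q}$ on the right must then be
zero, that is,
\begin{equation}
\bC^{(Q)}\ad_{\bE}^{2r+1}\big(\bB^{(rN+Q)}\big)\,\bC^{(Q)}=0.
\label{keyC}
\end{equation}
By transposition we also have
\begin{equation}
\bB^{(Q)}\ad_{\bF}^{2r+1}\big(\bC^{(rN+Q)}\big)\,\bB^{(Q)}=0.
\label{keyB}
\end{equation}

\subsection{The triple commutator}

Let $\bP=\bC^{(Q)}\bB^{(Q)}$, so that $\bx=\bE\bP$ and $\by=\bP\bF$ by
(\ref{split}). The case $r=0$ of (\ref{keyC}) and (\ref{keyB}) gives
\begin{equation}
\begin{aligned}
[\bx,\bP]&=[\bE,\bP]\,\bP=\bC^{(Q)}[\bE,\bB^{(Q)}]\,\bC^{(Q)}\bB^{(Q)}=0,\\
[\by,\bP]&=\bP\,[\bF,\bP]=\bC^{(Q)}\bB^{(Q)}[\bF,\bC^{(Q)}]\,\bB^{(Q)}=0.
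\end{aligned}
\label{central}
\end{equation}
We now prove by induction on $k$ that
\begin{equation}
\ad_{\bx}^k(\by)=\ad_{\bE}^k(\by)\,\bP^k.
\label{pull}
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and call either side $W$. By
(\ref{central}), $W$ commutes with $\bP$, so that
\[
[\bx,W]=[\bE,W]\,\bP
=\ad_{\bE}^{k+1}(\by)\,\bP^{k+1}+\ad_{\bE}^k(\by)\,[\bE,\bP^k]\,\bP.
\]
The last term vanishes by the Leibniz rule, since $[\bE,\bP]\,\bP=0$. This
proves (\ref{pull}).

Taking $k=3$ and using (\ref{keyC}) with $r=1$, we arrive at
\begin{equation}
\ad_{\bx}^3(\by)
=\Big\{\bC^{(Q)}\ad_{\bE}^3\big(\bB^{(N+Q)}\big)\,\bC^{(Q)}\Big\}\,
\bB^{(Q)}\bP^2=0.
\label{final}
\end{equation}
The calculation in this subsection rests only on (\ref{split}), (\ref{keyC})
and (\ref{keyB}), which as a set are symmetric in $\bB$ and $\bC$. It
therefore also gives $\ad_{\bar\bx}^3(\bar\by)=0$. Finally, transposition
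interchanges $\bx$ with $\by$ and $\bar\bx$ with $\bar\by$, and so yields the
other two relations in (\ref{serre}). This completes the proof of the theorem.

\subsection{Summary}

The one-edge relations (\ref{local}) imply that conjugation by $\bG(u)$ makes
$\bB$ at most quadratic in $u$, and hence $\bB^{(s)}$ of degree at most $2s$.
At the root of unity, $\bG(u)$ is $\exp(u^N\bE)$ times a polynomial of degree
less than $N$, and multiplication by $\bC^{(Q)}$ lowers the bound on that
degree by $Q$. This is exactly enough to give (\ref{keyC}). The case $r=0$
shows that the generators commute with $\bP$, and the case $r=1$ then gives
the Serre relations.

No distinction between odd and even $N$ was needed. As nothing beyond
(\ref{form}) and (\ref{local}) was used, the theorem also holds when the
dimension $j\le N$ varies from edge to edge, or when the terms in (\ref{BC})
carry arbitrary scalar coefficients.

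\end{document}
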